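# Light-Front Holography, Linear Regge Trajectories, and the Uniqueness of the Soft Wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** In light-front holographic QCD the dilaton $\varphi=\kappa^2z^2$ produces linear Regge trajectories and a massless pion. We prove the converse, without a power-law ansatz and without assuming conformal symmetry or supersymmetry. The dilaton may be any twice differentiable function that obeys a power bound at $z=0$ and whose second derivative has a finite or infinite limit at large $z$. If the squared masses of the nodeless states of one orbital trajectory lie on a rising straight line, the dilaton is exactly quadratic. The intercept, the vanishing pion mass and the equality of the radial and orbital slopes then follow. Linearity is needed only on a set of orbital momenta of density greater than $1/2$. Every second state suffices if $\varphi'/z$ converges at a power rate. The value $1/2$ is sharp: for each periodic set of smaller density we construct non-quadratic dilatons with exactly the soft-wall masses on that set. The argument also fixes the baryon superpotential and characterizes the oscillator among spin-independent potentials.

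## 1. Introduction

Light-front (LF) holography identifies the wave equations of anti-de Sitter (AdS) space with a semiclassical bound-state equation for hadrons at fixed light-front time.[1,2] All of the confinement dynamics is then carried by one function, the dilaton $\varphi(z)$. The soft-wall choice[3] $\varphi=\kappa^2z^2$ gives a massless pion and Regge trajectories with a common slope in the radial and orbital quantum numbers. Brodsky and de Téramond, who present these results in Ref. [4], also point out that chiral symmetry selects the exponent $s=2$ among the powers $z^s$.

Later work has derived the quadratic profile from symmetry. One may require the Hamiltonian to be a generator of the one-dimensional conformal algebra[5] or of its supersymmetric extension.[6] One may also require the holographic potential to coincide with a supersymmetric one for every orbital momentum.[7] Each of these arguments makes an assumption about the form of the Hamiltonian. They leave open whether a dilaton with no such structure could give the same trajectories.

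Radial excitations cannot settle this question. Their WKB inversion fixes only the large-$z$ behavior,[8] and there are continuous families of dilatons with exactly the soft-wall radial spectrum.[9] The known uniqueness theorems use more data: the levels together with the wave functions at the origin,[10] or, on a finite interval, the complete spectra for infinitely many angular momenta.[11] The recovery of a central potential from its nodeless levels alone has been discussed by Grosse and Martin,[12] and approximate reconstruction schemes exist.[13] We know of no global uniqueness theorem for such data.

We shall show that a single exactly linear orbital trajectory determines the dilaton at every $z$. The input is one eigenvalue for each orbital momentum $L$, and the dilaton need not be close to the soft wall. We also determine how much of the trajectory is needed. The critical fraction is one half.

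The use of complex angular momentum, and of zero counting in a half-plane, comes from inverse scattering at fixed energy.[14] In the present problem the potential is confining, it depends on the spin, and the energy moves with $L$. The new steps are a growth estimate that holds under these conditions, an argument that excludes complex zeros of the wave function, and a nonlinear construction of counterexamples below the critical density.

## 2. The Light-Front Wave Equation along a Regge Trajectory

For massless quarks the meson masses $M^2$ are the eigenvalues of[2,4]

$$
H=-\frac{d^2}{d\zeta^2}+\frac{L^2-1/4}{\zeta^2}+U,\qquad
U=\frac12\varphi''+\frac14\varphi'^2+\frac{2J-3}{2\zeta}\varphi' . \tag{2.1}
$$

Here $\zeta>0$ is the invariant transverse separation, identified with $z$, and we take the regular (Friedrichs) boundary condition at the origin. For the soft wall,

$$
U=\kappa^4\zeta^2+2\kappa^2(J-1),\qquad M^2_{n,J,L}=4\kappa^2\Big(n+\frac{J+L}{2}\Big). \tag{2.2}
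$$

We call a real dilaton $\varphi\in C^2(0,\infty)$ *admissible* if $\varphi(0^+)=0$ and, for some $s>0$,

$$
z|\varphi'|+z^2|\varphi''|=O(z^s)\quad(z\to0),\qquad
\lim_{z\to\infty}\varphi''=2\lambda\in[-\infty,+\infty]. \tag{2.3}
$$

This includes all finite sums of positive powers, with coefficients of either sign, and all their $C^2$ modifications at intermediate distances.

A leading trajectory consists of the lowest states with $J=L+S$ at fixed $S$. We write $M_L^2$ for the bottom of the spectrum of $H$. The $\pi$ and $\rho$ trajectories have $S=0$ and $S=1$. The baryon potential $V^2+V'+(2L+1)V/\zeta$ of Refs. [2,7] is the case $S=2$, with $\varphi'=2V$. We therefore allow any $S\le2$ and set $\delta=1-S/2\ge0$.

Linearity will be imposed on a set $\Lambda\subset\{L_0,L_0+1,L_0+2,\dots\}$, where $L_0=0$ in the LF applications. We measure its size by

$$
d(\Lambda)=\limsup_{R\to\infty}\frac1{\ln R}\sum_{L\in\Lambda,\ 1\le L\le R}\frac1L , \tag{2.4}
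$$

which equals the ordinary density when that exists. We call $\Lambda$ *periodic* if it is the union of $m$ of the $N$ progressions of step $N$. In that case $d=m/N$.

Suppose that $U$ and the proposed eigenvalue $M^2$ are both affine in $L$. Introduce the variables

$$
x=\kappa^2\zeta^2=e^t ,
$$

and denote $d/dt$ by a dot. Matching powers of $L$ in

$$
\zeta^2(U-M^2)=2Lp+p^2+2\dot p+4v \tag{2.5}
$$

defines two functions $p(t)$ and $v(t)$ that do not depend on $L$. With $\dot P=p$ and $\chi=\zeta^{L+1/2}e^{P/2}$ we have

$$
H-M^2=A^\dagger A+\frac{4v}{\zeta^2},\qquad A=\frac{d}{d\zeta}-\frac{L+\frac12+p}{\zeta},\qquad A\chi=0 . \tag{2.6}
$$

Thus $v$ measures the departure from a supersymmetric factorization. The wave function $\psi=\chi h$ satisfies $H\psi=M^2\psi$ precisely when

$$
\ddot h+(L+p)\dot h=v\,h . \tag{2.7}
$$

Equivalently, $\frac{d}{dt}(\mu\dot h)=\mu vh$ with $\mu=e^{Lt+P}$. The squared norm of $\psi$ is proportional to $\int x\mu h^2\,dt$.

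For the holographic potential (2.1) and the line

$$
M^2=4\kappa^2\Big(L+\frac S2+\gamma\Big), \tag{2.8}
$$

whose intercept is left arbitrary through $\gamma$, substitution in (2.5) gives

$$
p=\tfrac12\zeta\varphi'-2x,\qquad v=(x-\delta)(p+x)-\gamma x . \tag{2.9}
$$

## 3. Complex Angular Momentum: Rigidity of a Linear Trajectory

In this section $p\in C^1(\mathbb R)$ and $v\in C(\mathbb R)$ are any real functions such that

$$
\begin{aligned}
&p\to0,\quad \int_{-\infty}^0|v|\,dt<\infty &&(t\to-\infty),\\
&p/x\to-1,\quad v/x^2\to0,\quad \dot p<0\ \text{eventually} &&(t\to+\infty).
\end{aligned} \tag{3.1}
$$

We shall prove the following rigidity property.

*Suppose that (2.7) has a positive normalizable solution for every sufficiently large $L\in\Lambda$. Then $v\equiv0$, provided that either (a) $d(\Lambda)>1/2$, or (b) $\Lambda$ is periodic with density $1/2$ and $v=O(x^{2-\epsilon})$ at infinity for some $\epsilon>0$.*

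The proof continues (2.7) to complex $L=\alpha+iy$. We construct the solutions that are regular at the two ends, show that their Wronskian vanishes identically, and then apply Liouville's theorem.

Define the decreasing function

$$
\theta(X)=\frac1X+32\sup_{x\ge X}\frac{|v|}{x^2},
$$

which tends to zero. Choose $X_0$ so that $\theta(X_0)\le1/16$ and $p\le-3x/4$ for $x\ge X_0$. Then choose $a\ge\max(X_0,\,2+\sup_{t\le0}|p|)$ so large that, for every $\alpha\ge a$, the function $\alpha+p(t)$ has exactly one zero. This is possible by (3.1). Constants $C$ do not depend on $L$.

**The ultraviolet solution.** For $\alpha\ge a-1$ consider

$$
h_-(t)=1+\int_{-\infty}^tK(t,s)\,v(s)h_-(s)\,ds,\qquad K(t,s)=\int_s^t\frac{\mu(s)}{\mu(\tau)}\,d\tau . \tag{3.2}
$$

On any fixed half-line $s\le\tau\le t_1$ we have $|\mu(s)/\mu(\tau)|\le Ce^{-(\tau-s)}$. The identity

$$
LK(t,s)=1-\frac{\mu(s)}{\mu(t)}-\int_s^tp(\tau)\frac{\mu(s)}{\mu(\tau)}\,d\tau
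$$

then gives $|K|\le C/|L|$ there. The Volterra series converges to a solution of (2.7) that is analytic in $L$. As $t\to-\infty$, $h_-\to1$ and $\dot h_-\to0$ uniformly in $L$. At each fixed $t$, the derivative $\dot h_-$ is bounded in $L$ and

$$
h_-(t;L)=1+O(1/|L|). \tag{3.3}
$$

For $x\ge1$ we have $|p|\le Cx$ and $|v|\le Cx^2$. Since $\alpha>0$, the term $L\dot h$ in (2.7) can only decrease $|\dot h|$. Hence $E=x|h_-|+|\dot h_-|$ obeys $\dot E\le CxE$, and

$$
|h_-|+|\dot h_-|\le Ce^{Cx}\qquad(x\ge1). \tag{3.4}
$$

**The infrared solution.** The logarithmic derivative $\eta=\dot h/h$ satisfies

$$
\dot\eta=v-(L+p)\eta-\eta^2 .
$$

Fix $X\ge X_0$ and $\alpha<X/2$, and write $\theta=\theta(X)$. For $x\ge X$ we have $\alpha+p\le-x/4$. At a point where $|\eta|=\theta x$ it follows that

$$
\frac{d|\eta|}{dt}\ge\theta x^2\Big(\frac14-\frac1{32}-\frac1{16}\Big)>\frac{d(\theta x)}{dt}.
$$

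A solution integrated backward from $\eta(T)=0$ therefore remains in $|\eta|\le\theta x$ down to $x=X$. By Montel's theorem, a sequence $T\to\infty$ gives a solution on all of $x\ge X$ that obeys this bound and is analytic in $L$.

Only one solution satisfies $|\eta|\le x/16$ for all large $x$. Indeed, the difference $D$ of two such solutions obeys $d|D|/dt\ge x|D|/8$, which is incompatible with $D=O(x)$ unless $D=0$. The constructions for different $X$ therefore agree, $\eta$ is real for real $L$, and

$$
|\eta(t;L)|\le x\,\theta(x)\qquad(x\ge X_0,\ \alpha<x/2). \tag{3.5}
$$

To normalize the corresponding solution we subtract the first two Taylor terms,

$$
\ell(t;L)=\eta(t;0)+L\,\partial_L\eta(t;0).
$$

Cauchy's estimates on the disc $|L|<x/2$ give $|\partial_L\eta(t;0)|\le2\theta(x)$. They also give $|\eta-\ell|\le8\theta(x)|L|^2/x$ for $|L|\le x/4$. The Taylor coefficients are real, so $|\mathrm{Re}(\eta-\ell)|\le3x\theta(x)$ throughout $0\le\alpha<x/2$. In this strip we thus have

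$$
|\mathrm{Re}(\eta-\ell)|\le48\,x\,\theta(x)\min\big(1,|L|^2/x^2\big). \tag{3.6}
$$

For $x>\max(X_0,2\alpha)$ set

$$
h_+(t;L)=\exp\Big[\int_{\ln X_0}^t\ell\,dt'-\int_t^\infty(\eta-\ell)\,dt'\Big], \tag{3.7}
$$

and extend it to all $t$ as a solution of (2.7). The second integral converges locally uniformly in $L$, so $h_+$ is entire in $L$. At fixed $L$ and large $x$ we have $|h_+|=e^{o(x)}$ and $|\mu|=e^{-x+o(x)}$.

**The Wronskian.** The function

$$
G(L)=\mu\,(\dot h_-h_+-h_-\dot h_+)
$$

does not depend on $t$ and is analytic for $\alpha>a-1$. For real $L\ge a$, reduction of order gives the behavior of the other solutions. One that is independent of $h_+$ has $x\mu h^2=e^{x+o(x)}$ at $+\infty$. One that is independent of $h_-$ has $x\mu h^2=e^{(L-1)|t|+o(|t|)}$ at $-\infty$. A normalizable solution is therefore proportional to both $h_+$ and $h_-$, and $G$ vanishes at all large $L\in\Lambda$.

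We evaluate $G=\mu h_+(\dot h_--\eta h_-)$ at $x=4\alpha$, where $\ln|\mu|\le\alpha\ln\alpha+C\alpha$. Equations (3.4)–(3.7) give, for $\alpha\ge a$,

$$
\ln|G(L)|\le\alpha\ln\alpha+C\alpha+2\alpha\,\Theta(4\alpha)+48\,\omega(|L|), \tag{3.8}
$$

where

$$
\Theta(R)=\int_{X_0}^R\theta(x)\frac{dx}{x}=o(\ln R),\qquad
\omega(R)=\int_{X_0}^\infty\theta(x)\min\Big(1,\frac{R^2}{x^2}\Big)dx=o(R).
$$

Suppose that $G\not\equiv0$, and put $F(w)=G(a+w)$. Carleman's formula[15] for the zeros $r_ke^{i\vartheta_k}$ of $F$ in the right half-plane reads

$$
\begin{aligned}
\sum_{1<r_k<R}\Big(\frac1{r_k}-\frac{r_k}{R^2}\Big)\cos\vartheta_k
={}&\frac1{\pi R}\int_{-\pi/2}^{\pi/2}\ln|F(Re^{i\vartheta})|\cos\vartheta\,d\vartheta\\
&+\frac1{2\pi}\int_1^R\Big(\frac1{y^2}-\frac1{R^2}\Big)\ln|F(iy)F(-iy)|\,dy+O(1).
\end{aligned}
$$

The left side is at least $\sum_{L\in\Lambda,\,1\le L\le R}1/L-O(1)$. By (3.8), $\ln|F|\le R\ln R\,[\cos\vartheta+o(1)]$ on the semicircle, so the first term on the right is at most $(\frac12+o(1))\ln R$. The second is at most $o(\ln R)$. Hence $d(\Lambda)\le1/2$, a contradiction in case (a).

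In case (b), $\Theta$ is bounded and $\int_1^\infty\omega(y)y^{-2}dy<\infty$. The function $F$ vanishes on $N/2$ disjoint progressions $l_j+Nk$, $k=0,1,\dots$, with $l_j>0$. These points are the zeros, all simple, of

$$
B(w)=\prod_{j=1}^{N/2}\frac{\Gamma\big((l_j+w)/N\big)}{\Gamma\big((l_j-w)/N\big)},\qquad |B(iy)|=1 .
$$

Write $w=u+iy=re^{i\vartheta}$ with $u\ge0$. For large $r$, outside discs of radius $1/4$ about the zeros, the reflection and Stirling formulas give

$$
\ln|B|\ge u\ln r+|y|\big(\tfrac\pi2-|\vartheta|\big)-Cu-C .
$$

The analytic function $Q=F/B$ therefore satisfies

$$
\ln|Q|\le r\cos\vartheta\,(\ln\cos\vartheta+C)+o(r) \tag{3.9}
$$

outside the discs. By the maximum principle in the discs, $Q$ is of exponential type in the closed half-plane. Moreover $\int\ln^+|Q(iy)|\,(1+y^2)^{-1}dy<\infty$.

For a nonzero function with these two properties, the Cartwright and Ahlfors–Heins theorems[15] state that $r^{-1}\ln|Q(re^{i\vartheta})|\to k\cos\vartheta$ for almost every $\vartheta$, with a finite constant $k$. Equation (3.9) gives $k\le C+\ln\cos\vartheta$, which fails as $\vartheta\to\pi/2$.

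We conclude that $G\equiv0$ in both cases. Thus $h_-$ is a nonzero multiple of $h_+$ for every complex $L$ with $\alpha\ge a$.

**Absence of zeros.** We next show that $h_-(t;L)\ne0$ for all real $t$ and all $\alpha\ge a$.

Let $L$ first range over a compact real interval. The zeros in $t$ lie in a fixed compact set, because $h_-\to1$ uniformly at $-\infty$ and (3.7) has no zeros. They are simple, so their number is locally constant in $L$. This number is zero for large $L\in\Lambda$, and hence for all real $L\ge a$.

Now let $y\ne0$. The function $\phi=e^{(Lt+P)/2}h_-$ satisfies $\ddot\phi=[\frac14(L+p)^2+\frac12\dot p+v]\phi$, so

$$
\frac d{dt}\,\mathrm{Im}(\phi^*\dot\phi)=\frac y2\,(\alpha+p)\,|\phi|^2 . \tag{3.10}
$$

Since $h_-$ is proportional to $h_+$, the product $\phi^*\dot\phi$ vanishes at both ends. If $\phi(t_1)=0$, the integral of $(\alpha+p)|\phi|^2$ must then vanish on each side of $t_1$. But $\alpha+p$ has only one zero, so it has a strict sign on at least one of these two half-lines. This is a contradiction.

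**Liouville's theorem.** Fix $t<t_1$ with $x_1=e^{t_1}>2a$, and consider

$$
Z(L)=\frac{h_+(t;L)}{h_+(t_1;L)} .
$$

The denominator is nonzero for $\alpha<x_1/2$ by (3.7), and for $\alpha\ge a$ by the preceding step. Thus $Z$ is entire.

For $\alpha\ge a$ we have $Z=h_-(t)/h_-(t_1)$, which tends to 1 as $|L|\to\infty$ by (3.3). For $\alpha<x_1/2$, $Z$ is obtained by integrating (2.7) backward from the data $h=1$, $\dot h=\eta(t_1;L)$. These data are bounded by (3.5). On $[t,t_1]$,

$$
-\frac{d|\dot h|}{dt}\le(\alpha+p)|\dot h|+|v||h|\le C\big(|h|+|\dot h|\big),
$$

so Gronwall's inequality bounds $Z$ in this half-plane as well.

It follows that $Z\equiv1$. The solution $h_+$ is therefore constant for $t<t_1$, and (2.7) gives $v=0$ there. Since $t_1$ can be arbitrarily large, $v\equiv0$, and the rigidity property is proved.

## 4. The Soft-Wall Model from a Single Trajectory

Let $\varphi$ be admissible, and suppose that $M_L^2$ lies on the line (2.8), with $\kappa>0$, for all $L$ in an infinite set $\Lambda$. We first show that the limit in (2.3) is $\lambda=\kappa^2$. With $W=\varphi'/2$, the full potential in (2.1) is

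$$
V_L=\Big(\frac L\zeta+W\Big)^2+W'+(2S-3)\frac W\zeta-\frac1{4\zeta^2}. \tag{4.1}
$$

If $\lambda$ is finite, take a trial function of fixed shape supported in $[c\sqrt L,\,c\sqrt L+1]$. It gives $M_L^2\le L(1/c+\lambda c)^2+o(L)$. Optimizing over $c>0$, we obtain $\limsup M_L^2/L\le4\max(\lambda,0)$.

If $\lambda=-\infty$, take the trial function $\chi_0=\zeta^{J-3/2}e^{\varphi/2}$, for which $H\chi_0=[L^2-(J-2)^2]\zeta^{-2}\chi_0$. The bracket is $O(L)$. The mean of $\zeta^{-2}$ with weight $\zeta^{2J-3}e^\varphi$ tends to zero as $J\to\infty$, so $\limsup M_L^2/L\le0$. A rising trajectory therefore requires $\lambda>0$.

Finally, let $0<\lambda'<\lambda\le\infty$. Choose $\zeta_0$ such that $W\ge\lambda'\zeta$ and $W'\ge0$ for $\zeta\ge\zeta_0$. For large $L$ we have $V_L\ge(4L+2S-3)\lambda'-C$ in that region, and $V_L\ge L^2/2\zeta_0^2$ for $\zeta\le\zeta_0$. Thus $\liminf M_L^2/L\ge4\lambda$. Together these bounds force $\lambda=\kappa^2$.

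The potential is now known to be confining, so for large $L$ the number $M_L^2$ is an eigenvalue with a positive eigenfunction. The functions (2.9) satisfy (3.1). At the origin this follows from (2.3). At infinity it follows from $\varphi''\to2\kappa^2$, which gives $p/x\to-1$ and $\dot p/x\to-1$. If $\varphi'/z$ converges at a power rate, then also $v=O(x^{2-\epsilon})$.

Under either density condition, Section 3 therefore yields

$$
(x-\delta)(p+x)=\gamma x\qquad\text{for all }x>0 . \tag{4.2}
$$

For $\delta>0$, setting $x=\delta$ gives $\gamma=0$. For $\delta=0$, dividing by $x$ and letting $x\to0$ gives the same result. Hence $p=-x$, which is the equation $\varphi'=2\kappa^2z$. We have reached our main result.

*Let $\varphi$ be admissible and $S\le2$. Suppose that $M_L^2=4\kappa^2L+c$ for all $L\in\Lambda$, with constants $\kappa>0$ and $c$. Assume either that $d(\Lambda)>1/2$, or that $\Lambda$ is periodic with density $1/2$ and $\varphi'/z=\mathrm{const}+O(z^{-\epsilon})$ at infinity for some $\epsilon>0$. Then*

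$$
\varphi(z)=\kappa^2z^2\quad\text{for all }z,\qquad c=2\kappa^2S . \tag{4.3}
$$

The whole spectrum (2.2) follows, including $M_\pi=0$. Finitely many states may be omitted from the hypothesis, so exact linearity of the high-spin part of the $\rho$ trajectory already implies a massless pion. Under the power-rate condition, the states of one signature, $\rho,\rho_3,\rho_5,\dots$, are sufficient. Their exchange degeneracy with $a_2,a_4,\dots$ is then a consequence. The case $S=2$ shows that a linear baryon trajectory forces the superpotential $V=\kappa^2\zeta$.

The rigidity property also applies without any holographic input. Let $U$ be a continuous, spin-independent potential with $U=O(\zeta^{s-2})$ at the origin, for some $s>0$, and $U/\zeta^2\to\kappa^4>0$ at infinity. The same trial function and pointwise lower bound give $M_L^2/L\to2\kappa^2$. A linear trajectory must therefore have the form $2\kappa^2L+c$, and (2.5) gives

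$$
p=-x,\qquad 4v=\zeta^2\big(U-\kappa^4\zeta^2+2\kappa^2-c\big).
$$

*If the ground-state energies of such a potential are affine in $L$ on a set with $d(\Lambda)>1/2$, then $U=\kappa^4\zeta^2+\mathrm{const}$.* Taking $L_0=1/2$ gives the same statement for central potentials in three dimensions.

## 5. Non-Quadratic Dilatons below the Critical Density

Let $\Lambda$ consist of the progressions $l_j+Nk$, $k\ge0$, with integers $0\le l_j<N$ for $j=1,\dots,m$, and suppose that $m/N<1/2$. We construct dilatons that have the soft-wall masses on $\Lambda$. The idea is to write the eigenvalue condition as the Laplace transform of a function that can be prescribed freely.

Fix $\kappa>0$, $S\le2$ and any $b\ge1+\delta$. Let $\mathcal B$ be the Banach space of real $C^1$ functions $v(t)$ that vanish for $x\le b$ and have finite norm

$$
\|v\|=\sup_t\,e^x\big(|v|+|\dot v|/x\big).
$$

To each $v$ we associate the admissible dilaton

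$$
\varphi=x+\beta,\qquad \beta(t)=\int_{\ln b}^t\frac{v(t')}{e^{t'}-\delta}\,dt', \tag{5.1}
$$

with $\beta=0$ for $x\le b$. Then $|\beta|,|\dot\beta|\le\|v\|$, and (2.9) holds with $\gamma=0$ and $P=-x+\beta$.

For real $L\ge0$, a solution of (2.7) that tends to 1 at infinity is given by the convergent Volterra series for

$$
h(t)=1+\int_t^\infty ds\int_s^\infty dt'\,\frac{\mu(t')}{\mu(s)}\,v(t')h(t') .
$$

For $x\le b$ it satisfies $\mu\dot h=-I(L)$, where $I(L)=\int\mu vh\,dt$. If $I(L)=0$, then $h$ is constant near the origin, and $\chi h$ is an eigenfunction with $M^2=4\kappa^2(L+S/2)$.

The $n$th term in the series for $I$ is an integral over $t_0<s_1<t_1<\dots<s_n<t_n$. It depends on $L$ only through $e^{L\tau}$, where $\tau=t_0+\sum_j(t_j-s_j)$. Using $\tau$ and the $2n$ positive gaps between consecutive points as coordinates, we find

$$
I(L)=\int e^{L\tau}\,T(\tau)\,d\tau,\qquad T=\sum_{n\ge0}T_n, \tag{5.2}
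$$

$$
T_n(\tau)=\int d(\text{gaps})\ \exp\Big[\sum_{j=0}^nP(t_j)-\sum_{j=1}^nP(s_j)\Big]\prod_{j=0}^nv(t_j). \tag{5.3}
$$

To estimate these terms, take $\|v\|\le1$ and write $x=e^\tau$, $x_j=e^{t_j}$. On the support of the integrand, $\tau\ge t_0\ge\ln b\ge0$. The partial sums $\tau_j=t_0+\sum_{i\le j}(t_i-s_i)$ satisfy $\tau_{j-1}\le s_j$. Hence $e^{\tau_j}-e^{\tau_{j-1}}\le e^{t_j}-e^{s_j}$, and summation gives

$$
\sum_{j=0}^ne^{t_j}-\sum_{j=1}^ne^{s_j}\ge x .
$$

The integrand of (5.3) is therefore bounded by $e^{2n+1}\|v\|^{n+1}e^{-x}\prod_je^{-x_j}$. A derivative in $\tau$ translates all the points together and costs at most a further factor $(5n+3)x_n$.

For $n\ge1$, let $g=s_n-t_{n-1}$. Since $x_n\ge xe^g$ and $x\ge1$,

$$
x_n^ke^{-x_n}\le x^ke^{-x}\exp(1+g-e^g),\qquad k=0,1 .
$$

At fixed $\tau$ we may integrate over $g$ and $t_0,s_1,\dots,s_{n-1},t_{n-1}$, with unit Jacobian. The $g$ integral converges, each remaining $s_j$ lies in $(0,t_j)$, and $\int_0^\infty(1+t)\exp(-e^t)\,dt$ is finite. Consequently

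$$
\|e^xT_n\|\le(C\|v\|)^{n+1}. \tag{5.4}
$$

These absolute bounds justify the rearrangement in (5.2). They also hold when the exponentials are expanded in powers of $\beta$, which is linear in $v$. The map $v\mapsto e^xT$ is thus analytic near zero in $\mathcal B$. Since $e^xT_0=e^\beta v$, its derivative at zero is the identity. By the inverse function theorem, every sufficiently small element of $\mathcal B$ equals $e^xT$ for some small $v$.

It remains to choose a nonzero $T$ whose transform (5.2) vanishes on $\Lambda$. We use Stieltjes' function with vanishing moments.[16] Choose $\sigma$ with $m/N<\sigma<1/2$, and put

$$
q(y)=y^2\,\mathrm{Im}\exp\big(-e^{i\pi\sigma}y^\sigma\big)\quad(y\ge0),\qquad q(y)=0\quad(y<0).
$$

All its moments vanish, because

$$
\int_0^\infty y^k\exp\big(-e^{i\pi\sigma}y^\sigma\big)\,dy=\frac{(-1)^{k+1}}{\sigma}\,\Gamma\Big(\frac{k+1}\sigma\Big)
$$

is real for $k=0,1,\dots$. The $C^1$ functions $q_j(t)=x^{N-l_j}q(x^N-b^N)$ therefore satisfy

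$$
\int e^{(l_j+Nk)t}q_j\,dt=\frac1N\int_0^\infty(y+b^N)^kq(y)\,dy=0 .
$$

Let $T_*=q_1*\dots*q_m$ be their convolution in $t$. Its transform is a product of nonzero entire functions, so $T_*\ne0$, and this transform vanishes on $\Lambda$. The function $T_*$ is zero for $x\le b$. One argument in the convolution is always at least $t/m$, so

$$
|T_*|+|\dot T_*|\le C\,t^{m-1}\exp\big(-c\,x^{N\sigma/m}\big)
$$

for some $c>0$. Since $N\sigma/m>1$, we have $e^xT_*\in\mathcal B$. Each small $\varepsilon\ne0$ now gives a different nonzero $v$ with $T=\varepsilon T_*$.

The eigenvalues obtained in this way are the lowest ones. By (2.6), $H-M^2$ has the quadratic form $\int\chi^2(h'^2+4\kappa^2vh^2/x)\,d\zeta$, with norm $\int\chi^2h^2d\zeta$ and weight $\chi^2=\zeta^{2L+1}e^{-x+\beta}$. For $v=0$ its second eigenvalue is $4\kappa^2$. By the min–max principle, the second eigenvalue is in general at least $4\kappa^2(e^{-2\|v\|}-\|v\|)$. This is positive for small $v$, uniformly in $L$, so the eigenvalue zero is the first. We have proved the following.

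*For each $S\le2$ and each periodic set $\Lambda$ of non-negative integers with density below $1/2$, there is a continuous family of admissible non-quadratic dilatons with $M_L^2=4\kappa^2(L+S/2)$ for every $L\in\Lambda$. They can be chosen to equal $\kappa^2z^2$ on any prescribed bounded interval, and $\varphi''-2\kappa^2$ decays faster than any power.*

Every finite set of orbital momenta lies in such a $\Lambda$, so no finite number of states on one trajectory determines the dilaton. With $S=0$ and $0\in\Lambda$, all these dilatons have a massless pion. The chiral criterion of Ref. [4] therefore does not give uniqueness among general profiles. A related effect is known for Landau levels, which can remain eigenvalues of infinite multiplicity under a potential of variable sign.[17]

The restriction to nodeless states in Section 3 is also necessary. Let $f(\zeta)$ solve

$$
f''+\frac{f'}\zeta=4\kappa^2(1-e^f),\qquad f(0)\ne0,\quad f'(0)=0 .
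$$

The quantity $f'^2/2+4\kappa^2(e^f-f)$ does not increase, so $f$ exists globally, with $f$ and $f'$ bounded. For $U=\kappa^4\zeta^2-4\kappa^2e^f$ and $M^2=2\kappa^2(L+1)$ we have $p=-x$ and $v=-xe^f$. The function $h=L+1-x+\dot f$ satisfies $\dot h=v<0$ and solves (2.7). It is normalizable and has exactly one node. This anharmonic potential thus has an exactly linear first daughter trajectory. The example is a radial version of the known mechanism that preserves the second Landau level.[18]

## 6. Conclusions

Among admissible dilatons, the soft wall is equivalent to the exact linearity of one rising leading trajectory. The massless pion and the common slope in $n$ and $L$ follow from that single property. The factorized Hamiltonian, which is the starting point of the supersymmetric constructions, also follows, through the vanishing of $v$ in (2.6). For periodic sets of states, and dilatons for which $\varphi'/z$ converges at a power rate, the answer is complete: linearity determines the dilaton if and only if the set contains at least half of the trajectory.

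These are statements about the semiclassical equation (2.1), and they do not derive linear trajectories from QCD. They require exact linearity on an infinite set and give no error bound for approximately linear data. We have not treated potentials that depend on $M^2$, or dilatons whose second derivative oscillates without a limit. Whether a general nonlinear leading trajectory determines the dilaton remains open.
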